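# Entanglement dynamics in Rule 54 from arbitrary matrix product states

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the entanglement dynamics of the quantum cellular automaton Rule 54 after a quench from any two-site shift-invariant normal matrix product state, or from a junction of two such states. No solvability or pair structure is assumed. For every finite union of intervals, every ballistic time and every real Rényi index, we prove an exact formula for the leading order of the entropy. Rényi entropies are given by an optimisation over the initial soliton densities. The von Neumann entropy follows the quasiparticle picture, with a weight equal to the entanglement between right and left movers in the initial state. We compute this weight for a new family of states and find it strictly smaller than the Yang–Yang entropy of the soliton densities. We also show that all entropies grow linearly from every two-site product state, except for basis states and the uniform superposition.

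## 1 Introduction

After a quench in an integrable system, entanglement is expected to be carried by quasiparticles [1]. In interacting models this picture becomes predictive if the quench emits independent pairs, weighted by the Yang–Yang entropy [2,3]. Only very special initial states have this structure. More general states are understood mainly in free systems [4,5], and Ref. [5] lists the interacting case as an open problem. A family of such states in the XXZ chain was recently studied numerically [6].

Exact results are available for the cellular automaton Rule 54 [7]. They concern a one-parameter family of *solvable* states [8,9]. For one such state, or a junction of two, Klobas and Bertini [9] expressed the slope of the Rényi entropies through a cubic equation and found the stationary values. Their calculation uses integer indices and analytic continuation, and treats one interval at early or late times. It led to a conjecture for general integrable models [10], recently extended to junctions [11]. Horváth and Bertini [12] obtained charge statistics at all ballistic times from ballistic macroscopic fluctuation theory [13], and asked whether a similar construction describes entanglement. The solutions in [8–12] all require solvable or integrable initial states. Ballistic growth of the von Neumann entropy from generic product states of Rule 54 is expected [14], but to our knowledge it has been neither proved nor computed.

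Here we remove the restrictions on the initial state, the time, the subsystem and the index. Our main result (Theorem 1) has the form

$$
\lim_{t\to\infty}\frac{\log\operatorname{tr}\rho_A(t)^\alpha}{t}
=\sup_{n}\Big[\int_{\mathcal D[n]}f_\alpha(n(y))\,dy-\alpha\int_{\mathbb R\setminus\mathcal D[n]}I(n(y))\,dy\Big]. \tag{1}
$$

The supremum runs over initial profiles of soliton densities. The set $\mathcal D[n]$ contains the points that send exactly one of their two quasiparticle trajectories into $A$. The functions $f_\alpha$ and $I$ are static properties of the initial state. The cubic equation of Ref. [9] is a special case.

The proof uses a substitution that turns Rule 54 into free motion. It is a lattice version of the contraction map for hard rods [15], and is related to the conserved asymptotic spacings of Rule 54 [16] and to its connection with $T\bar T$ deformations [17]. The substitution is non-local, but two parties can carry it out with little communication, so a bound of van Dam and Hayden [18] controls its effect on entanglement. Sectors of fixed soliton number were used earlier to bound operator entanglement [14,19]. Optimising over initial profiles is the principle of Refs. [12,13].

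Section 2 relates entanglement to communication, and Sec. 3 introduces the model and the substitution. Section 4 derives Eq. (1) and evaluates it. Section 5 treats the von Neumann entropy and product states, and Sec. 6 contains our conclusions. Four lemmas are proved in the appendices.

## 2 Entanglement and communication

Let $\psi=\sum_c\psi_c|c\rangle$ be a vector labelled by finitely many classical configurations. A *splitting* is an injective map $c\mapsto(c_{\rm A},c_{\rm B})$, where Alice holds $c_{\rm A}$ and Bob holds $c_{\rm B}$. The vector may also carry ancillas of bounded dimension, each held by one party. A splitting turns $\psi$ into a matrix, with singular values $\sigma_j$. For $\alpha>0$ we set

$$
Z_\alpha(\psi)=\sum_j\sigma_j^{2\alpha},\qquad S_\alpha(\psi)=\frac1{1-\alpha}\log\frac{Z_\alpha(\psi)}{Z_1(\psi)^\alpha},
$$

with $S_1$ the von Neumann entropy. The quantity $Z_\alpha$ is multiplicative under tensor products. Standard inequalities for Schatten norms and quasi-norms [20] give

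$$
Z_\alpha\big((O\otimes O')\psi\big)\le(\|O\|\|O'\|)^{2\alpha}Z_\alpha(\psi),\qquad
Z_\alpha\Big(\sum_{i=1}^r\psi_i\Big)\le r^{\max(1,2\alpha)}\max_iZ_\alpha(\psi_i). \tag{2}
$$

Moreover, passing a system of dimension $d$ from one party to the other changes every $S_\alpha$ by at most $\log d$ [18, Lemma 4.3].

Two splittings are *$k$-close* on a set of configurations if the parties can compute their data in either splitting from their data in the other, by a deterministic exchange of at most $k$ bits. Below, $C$ denotes constants that may depend on $\alpha$ and on the initial state.

**Property 1.**

(a) If two splittings are $k$-close on the support of $\psi$, the corresponding values of $S_\alpha(\psi)$, and of $\log Z_\alpha(\psi)$, differ by at most $Ck$.

(b) Suppose both parties can learn a label $\lambda(c)$ by exchanging $k$ bits, and let $\Pi_\lambda$ project onto a value of the label. Then $|\log Z_\alpha(\psi)-\max_\lambda\log Z_\alpha(\Pi_\lambda\psi)|\le Ck$.

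*Proof.* Doubling $k$ if necessary, we let the parties speak in turn, one bit at a time.

For (a) we use Bennett's uncomputation [21]. The parties run the first protocol coherently, copy the outputs, and reverse the run. They then use the second protocol in the same way to erase the inputs. This converts one bipartite vector into the other using local isometries and $4k$ transmitted qubits.

For (b), projecting onto one transcript of the protocol acts on $\psi$ as a product of local projectors. There are at most $2^k$ transcripts, and each $\Pi_\lambda\psi$ is a sum over some of them. Both bounds follow from (2). ∎

## 3 Rule 54 and its unfolding

Consider qubits $c_x\in\{0,1\}$, $x\in\mathbb Z$. Sites $2j$ and $2j+1$ form a *cell*, and lengths are measured in cells. A half step applies

$$
c_x\mapsto c_x\oplus(c_{x-1}\vee c_{x+1})
$$

to all sites of one parity. The time step $\mathbb U$ updates the even sites and then the odd ones. We write $S_A^{(\alpha)}(t)$ for the Rényi entropy of a region $A$ after $t$ steps.

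A *lead* is a matrix product state (MPS) given by four $D\times D$ matrices, one for each state of a cell. Let $M^w$ be their product along a word $w$. We assume that the lead is *normal*: for some $g$, the $M^w$ with $g$ cells span all $D\times D$ matrices. Product states have $D=1$. The initial state has amplitudes

$$
\cdots M_{\rm L}M_{\rm L}\,J\,M_{\rm R}M_{\rm R}\cdots ,
$$

with two arbitrary leads and any matrix $J\ne0$ at the origin. Homogeneous quenches are included.

We use the following standard facts [22]. Correlations decay exponentially. The reduced state of $y$ consecutive cells approaches the translation-invariant state $\omega_y$ of the lead, exponentially in the distance from the junction and uniformly in $y$. Finally, $\omega_y$ has a purification

$$
\psi_y=\sum_{w,i,j}(VM^wV')_{ij}\,|w\rangle|i,j\rangle
$$

with fixed invertible matrices $V,V'$.

We now define the *unfolding* $\Phi$. Pad a finite word with zeros and replace each letter by a block,

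$$
c_x\mapsto\begin{cases}100&\text{if }c_xc_{x+1}=11,\\ 11000&\text{if }c_{x-1}c_xc_{x+1}=010,\\ 0&\text{otherwise.}\end{cases} \tag{3}
$$

The block of site $x$ starts at position $x+2k$, where $k$ counts the 1s in earlier blocks. The even letters of the image form the $+$ *leg* and the odd letters the $-$ *leg*. We call a cell of the image a *rung*.

The 1s on the two legs are the right- and left-moving solitons. Their numbers are $N=(N_+,N_-)$, and we write $|N|=N_++N_-$. A word of $y$ cells unfolds to $y+|N|\le3y$ rungs.

**Lemma 1.**

(a) $\Phi$ is injective. The block containing a given position, and the letter it came from, are determined by the letters within a bounded distance.

(b) Solitons on the same leg are at least three rungs apart.

(c) For finitely supported $c$, the word $\Phi(\mathbb Uc)$ is obtained from $\Phi(c)$ by shifting the $\pm$ leg by $\pm1$ rung.

*Proof.* (a) Blocks other than $0$ start exactly at those 1s that are not preceded by a 1, and the next letter gives their type. Further, $c_x=1$ if and only if its block is not $0$ or the previous block is $100$.

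(b) An isolated 1 with its following zero becomes $110000$. A run $1^{k+1}0$ with $k\ge1$ becomes $(100)^k00$. In a concatenation of these words and zeros, no two 1s are at distance 2 or 4.

(c) Call the sites updated in a half step active, and the others idle. A *centre* is an idle 1, or an active 1 with both neighbours 0. Assign the soliton of each pair $11$ to the idle site of the pair, and the two solitons of each isolated 1 to that site. Every soliton is then assigned to a centre.

If $k$ solitons are assigned to the left of a centre $x$, its own solitons sit at $x+2k$ plus the following offsets.

| centre and neighbours | idle 110 | idle 011 | idle 111 | idle 010 | active 010 |
|---|---|---|---|---|---|
| offsets | $-1$ | $0$ | $-1,\,2$ | $0,\,1$ | $0,\,1$ |

The half step flips the neighbours of the idle 1s and nothing else. It preserves the centres and the numbers $k$, and at idle centres it exchanges $110\leftrightarrow011$ and $111\leftrightarrow010$. By the table, it acts on $\Phi(c)$ by swapping each position of active parity with its right neighbour. Two such layers give (c). ∎

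By (b), limiting soliton densities per cell lie in the compact set

$$
\mathcal R=\{n\in[0,\infty)^2:\ 3n_\pm\le1+|n|\}.
$$

In each lead $N$ is a sum of local observables with variance $O(y)$. Hence $N/y$ concentrates at a typical value $\bar n\in\mathcal R$.

In the *chiral splitting* of $\psi_y$, Alice holds the $+$ leg of $\Phi(w)$, and Bob holds the $-$ leg and the ancillas. With $\Pi_N$ the projector onto soliton numbers $N$, we define in this splitting

$$
Z_\alpha(y,N)=Z_\alpha(\Pi_N\psi_y),\qquad E_y=S_1(\psi_y). \tag{4}
$$

In particular, $Z_1(y,N)$ is the probability of $N$. These static quantities determine the entanglement dynamics.

## 4 Exact results for Rényi entropies

### 4.1 Variational formula

Let $\mathcal A\subset\mathbb R$ be a finite union of intervals, with half-lines allowed, and with finite endpoints $x_1<\dots<x_q$. The subsystem $A$ consists of the cells in $t\mathcal A$. This covers every fixed ratio between lengths and time.

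A *profile* is a function $n:\mathbb R\to\mathcal R$ with finitely many steps that equals the typical density of the corresponding lead far from the origin. The right mover starting at $y$ meets, at rescaled time 1, the left mover starting at $y'$. The point $y'$ and their common position are defined by

$$
\int_y^{y'}(1+|n|)=2,\qquad
X_+(y)=X_-(y')=y+1-\int_y^{y'}n_-=y'-1+\int_y^{y'}n_+ . \tag{5}
$$

Differentiation gives

$$
X_+'(y)=(1+|n(y)|)\Big[1-\frac{n_+(y)}{1+|n(y)|}-\frac{n_-(y')}{1+|n(y')|}\Big],
$$

and similarly for $X_-$. Since $n$ takes values in $\mathcal R$,

$$
\tfrac13\le X_\pm'\le3,\qquad \tfrac13\le\pm\big(X_\pm(y)-y\big)\le1. \tag{6}
$$

We define

$$
\mathcal D[n]=\{y:\ \text{exactly one of }X_+(y),\,X_-(y)\text{ lies in }\mathcal A\}.
$$

This is a bounded set with at most $2q$ boundary points.

Only gates in the backward light cones of the endpoints affect the spectrum of $\rho_A(t)$. Fix $K>2+\max_i|x_i|$. We keep the cells in $[-Kt,Kt)$, replace each exterior half-line by an ancilla held by its owner, and put zeros outside. Call the resulting initial vector $\Psi$. Then $\operatorname{tr}\rho_A(t)^\alpha=Z_\alpha(\Psi)$ in the *physical splitting*, where Alice holds $\mathbb U^tc$ on $A$ and Bob holds the rest.

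Partition $[-K,K]$ into intervals of length at most $\epsilon$, with the origin as a division point. This cuts the chain into *boxes*. Box $k$ has $y_k$ cells, carries a word $w_k$, and has soliton numbers $N^{(k)}=N(w_k)$. We write $\mathbf N$ for the list of these numbers.

A *box splitting* gives each leg of each $\Phi(w_k)$ to one party. A box is *shared* if its two legs go to different parties. For a profile $n$ that is constant on boxes, let $\mathcal B[n]$ be the box splitting that gives the $\pm$ leg to Alice when $X_\pm$ maps the midpoint of the box into $\mathcal A$. A configuration is *compatible* with $n$ if, on every box, $N^{(k)}/y_k$ is within $\epsilon$ of the value of $n$.

The first ingredient removes the dynamics. It is proved in Appendix A.

**Lemma 2.** Fix the partition.

(a) In the physical splitting, $\mathbf N$ can be learned with $O(\log^2t)$ bits.

(b) For large $t$, the physical splitting and $\mathcal B[n]$ are $C\epsilon t$-close on the configurations compatible with $n$. Here $C$ depends only on $q$.

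The second ingredient decouples the boxes. It is proved in Appendix B.

**Lemma 3.** For a box splitting, let $W(\mathbf N)$ be the product of $Z_\alpha(y_k,N^{(k)})$ over shared boxes and of $Z_1(y_k,N^{(k)})^\alpha$ over the others. If all $y_k\ge2g$, then in this splitting

$$
Z_\alpha(\Pi_{\mathbf N}\Psi)\le C\,W(\mathbf N),\qquad
W(\mathbf N)\le C\max_{\|\mathbf N'-\mathbf N\|\le C}Z_\alpha(\Pi_{\mathbf N'}\Psi).
$$

The constant depends on the number of boxes but not on their lengths.

Finally, for each lead we define

$$
f_\alpha(n)=\lim_{\delta\to0}\limsup_{y\to\infty}\frac1y\log\max_{\|N/y-n\|\le\delta}Z_\alpha(y,N),\qquad I=-f_1. \tag{7}
$$

The following properties are proved in Appendix C.

**Lemma 4.**

(a) $f_\alpha$ is concave and upper semicontinuous. Where it is finite, there are $N_y$ with $N_y/y\to n$ and $y^{-1}\log Z_\alpha(y,N_y)\to f_\alpha(n)$.

(b) $I\ge0$ and $I(\bar n)=0$. The functions $f_\alpha$ and $I$ are finite on the same subset of $\mathcal R$. On this subset $0\le(f_\alpha+\alpha I)/(1-\alpha)\le C$ for $\alpha\neq1$.

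(c) There is $s\ge0$ such that $E_y=sy+O(\log^2y)$.

We can now prove the main result. Let $\mathcal F[n]$ be the bracket in Eq. (1), where $f_\alpha$ and $I$ are those of the left lead for $y<0$ and of the right lead for $y>0$.

**Theorem 1.** For any two normal leads, any junction, any $\mathcal A$ and any real $\alpha>0$ with $\alpha\ne1$,

$$
\lim_{t\to\infty}\frac{S^{(\alpha)}_A(t)}{t}=\frac1{1-\alpha}\sup_n\mathcal F[n].
$$

*Proof.* For a profile that is constant on boxes and typical outside $[-K,K]$, let $\mathcal F_\epsilon[n]$ be obtained by integrating $f_\alpha$ over the shared boxes of $\mathcal B[n]$ and $-\alpha I$ over the others. At most $2q$ boxes contain a boundary point of $\mathcal D[n]$ in their interior. Lemma 4(b) therefore gives $\mathcal F_\epsilon[n]=\mathcal F[n]+O(\epsilon)$, uniformly in $n$.

By Lemma 2(a) and Property 1(b), in the physical splitting

$$
\log\operatorname{tr}\rho_A(t)^\alpha=\max_{\mathbf N}\log Z_\alpha(\Pi_{\mathbf N}\Psi)+o(t). \tag{8}
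$$

For the upper bound, take a sequence of times that attains the upper limit. Pass to a subsequence along which the maximising $N^{(k)}/y_k$ converge. Their limits define a profile $n$, and the maximising sector is eventually compatible with it. By Lemma 2(b) and Property 1(a), changing to $\mathcal B[n]$ costs $O(\epsilon t)$ in (8). Lemma 3 and definition (7) then bound the upper limit by $\mathcal F_\epsilon[n]+O(\epsilon)\le\sup\mathcal F+O(\epsilon)$.

For the lower bound, take $n$ with $\mathcal F[n]$ finite. Choose $K$ and the partition so that $n$ is constant on boxes and typical outside. Choose $N^{(k)}$ by Lemma 4(a), using index $\alpha$ on shared boxes and index 1 on the others. Then $t^{-1}\log W(\mathbf N)\to\mathcal F_\epsilon[n]$.

Lemma 3 supplies a sector $\mathbf N'$ at bounded distance from $\mathbf N$ with $Z_\alpha(\Pi_{\mathbf N'}\Psi)\ge W(\mathbf N)/C$ in $\mathcal B[n]$. This sector is eventually compatible with $n$. Lemma 2(b), Property 1(a) and (8) show that the lower limit is at least $\mathcal F[n]-O(\epsilon)$. Letting $\epsilon\to0$ completes both bounds. ∎

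### 4.2 Asymptotic slopes

For a half-line near the junction, the optimisation reduces to a scalar equation. For each lead define

$$
Q_\pm(h)=\max_n\frac{f_\alpha(n)+hn_\pm}{1+|n|}
=\limsup_{m\to\infty}\frac1m\log\sum_{y+|N|=m}e^{hN_\pm}Z_\alpha(y,N). \tag{9}
$$

The second equality follows from (7) and Lemma 4(a), because the sum has polynomially many terms. The functions $Q_\pm$ are convex, with slopes in $[0,1/3]$. By contraction, the equation

$$
h=Q_+^{\rm L}(h)-Q_-^{\rm R}(-h) \tag{10}
$$

has a unique solution. At this solution put $\beta_{\rm L}=Q^{\rm L}_+(h)$ and $\beta_{\rm R}=Q^{\rm R}_-(-h)$.

Take $\mathcal A=[\zeta,\infty)$ with $|\zeta|\le1/3$. By (5) and (6), $\mathcal D[n]$ is an interval $[-a,b]$ with $a,b\ge0$ and

$$
a+\int_{-a}^bn_-=1-\zeta,\qquad b+\int_{-a}^bn_+=1+\zeta. \tag{11}
$$

Since $h=\beta_{\rm L}-\beta_{\rm R}$, Eq. (9) gives

$$
f^{\rm L}_\alpha(n)\le\beta_{\rm L}(1+n_-)+\beta_{\rm R}n_+,\qquad
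f^{\rm R}_\alpha(n)\le\beta_{\rm R}(1+n_+)+\beta_{\rm L}n_- .
$$

Integrating, and using (11) and $I\ge0$, we find $\mathcal F\le(1-\zeta)\beta_{\rm L}+(1+\zeta)\beta_{\rm R}$.

To attain this bound, place the two maximisers of (9) on $[-2,0]$ and $[0,2]$. Then reset the profile to its typical value outside the resulting $[-a,b]$, which leaves $a$ and $b$ unchanged. Therefore

$$
\lim_{t\to\infty}\frac{S_A^{(\alpha)}(t)}{t}=\frac{(1-\zeta)\beta_{\rm L}+(1+\zeta)\beta_{\rm R}}{1-\alpha}. \tag{12}
$$

For a homogeneous quench $h=0$, and the slope per endpoint is

$$
r_\alpha=\frac{2Q_\pm(0)}{1-\alpha}. \tag{13}
$$

For $\mathcal A=[0,\ell]$ with $\ell\ge2$, the two endpoints are optimised independently by (6). The slope is then (12) at $\zeta=0$ plus $r_\alpha^{\rm R}$.

For integer $\alpha$, the functions $Q_\pm$ come from a finite matrix. Take a graph with the four vertices $c_{-1}c_0$. For each word $c_{-1}c_0c_1c_2$, draw an edge from $c_{-1}c_0$ to $c_1c_2$ that carries $M^{c_0c_1}$ and spells the blocks of $c_0$ and $c_1$. Subdividing the edges into single rungs gives matrices $B^{rl}$ of size at most $36D$, where $r$ and $l$ are the letters on the $+$ and $-$ legs.

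These matrices, with fixed boundary vectors, generate the vector $\sum_{y+|N|=m}\Phi\Pi_N\psi_y$. Weight its sectors by $e^{hN_+/2\alpha}$. The resulting $Z_\alpha$ is a fixed matrix element of $\mathcal T(h)^m$, where

$$
\mathcal T(h)=\sum_{r_j,l_j\in\{0,1\}}e^{h\sum_jr_j/\alpha}\bigotimes_{j=1}^\alpha B^{r_jl_j}\otimes\overline{B^{r_{j+1}l_j}},\qquad r_{\alpha+1}=r_1 .
$$

By Property 1(b), this matrix element equals the sum in (9) up to polynomial factors. Its generating function is rational with non-negative coefficients, so its radius of convergence is a pole. Thus $e^{Q_+(h)}$ is the largest positive eigenvalue of $\mathcal T(h)$ that contributes to the matrix element. The same construction gives $Q_-$.

As a check, consider the solvable states of Ref. [9], with cells $|0\rangle\otimes(\sqrt{1-\vartheta}\,|0\rangle+e^{i\varphi}\sqrt\vartheta\,|1\rangle)$. Each leg determines the whole word. A sector with $k$ ones has $N_+=N_-=k$ and $Z_\alpha=\binom yk\vartheta^{\alpha k}(1-\vartheta)^{\alpha(y-k)}$. Hence

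$$
e^{Q_\pm}=(1-\vartheta)^\alpha+\vartheta^\alpha e^{h-2Q_\pm}.
$$

With $\lambda=e^{\beta_{\rm L}+\beta_{\rm R}}$, Eq. (10) gives $e^{\beta_{\rm L/R}}=(1-\vartheta_{\rm L/R})^\alpha+\vartheta_{\rm L/R}^\alpha/\lambda$. Multiplying the two equations,

$$
\lambda^3=\big((1-\vartheta_{\rm L})^\alpha\lambda+\vartheta_{\rm L}^\alpha\big)\big((1-\vartheta_{\rm R})^\alpha\lambda+\vartheta_{\rm R}^\alpha\big).
$$

This is the cubic equation of Ref. [9], obtained here without analytic continuation.

### 4.3 Finite intervals and stationary values

Consider a homogeneous quench and $\mathcal A=[0,\ell]$. The function

$$
G(h)=Q_+(h)+Q_-(h)-h
$$

is convex with slopes in $[-1,-1/3]$, so it has a unique zero $\gamma$. By Lemma 4(b), $\gamma\ge0$ for $\alpha<1$ and $\gamma\le0$ for $\alpha>1$. We show that, for every $\ell>0$,

$$
\lim_{t\to\infty}\frac{S_A^{(\alpha)}(t)}t=\min_{h\text{ between }0\text{ and }\gamma}\ \frac{2G(h)+h\ell}{1-\alpha}. \tag{14}
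$$

Use the coordinate $u=\int_0^y(1+|n|)$. By (5), the right and left movers that end in $\mathcal A$ start in two intervals of equal $u$-length, shifted by 2. Removing their overlap leaves sets $\mathcal D_+$ and $\mathcal D_-$, each of $u$-length $m\le2$, whose union is $\mathcal D[n]$. Put

$$
\ell_0=m-\int_{\mathcal D_+}n_+-\int_{\mathcal D_-}n_- .
$$

By (5), $\ell-\ell_0$ is the length of the overlap in the variable $y$. Hence $\ell_0\le\ell$, and either $m=2$ or $\ell_0=\ell$. Equation (9) gives, for all $h$,

$$
\mathcal F[n]\le mG(h)+h\ell_0. \tag{15}
$$

Conversely, let $n$ and $n'$ be maximisers for $Q_+(h)$ and $Q_-(h)$, and put

$$
v=1-\frac{n_+}{1+|n|}-\frac{n'_-}{1+|n'|}.
$$

Place them on $\mathcal D_+$ and $\mathcal D_-$, with $\bar n$ elsewhere. Adjusting the overlap and translating the profile gives equality in (15), with $m=\min(2,\ell/v)$ and $\ell_0=mv$.

Let $\alpha>1$. Use (15) with $h=0$ if $m=2$, and with $h=\gamma$ otherwise. This gives $\mathcal F\le\max(2G(0),\gamma\ell)$. Since $G(0)$ and $\gamma$ are non-positive, the profiles constructed for $h=0$ and $h=\gamma$ reach at least $2G(0)$ and $\gamma\ell$, respectively. Convexity of $G$ then gives (14).

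Let $\alpha<1$. For $0\le h\le\gamma$, Eq. (15) gives $\mathcal F\le2G(h)+h\ell$. The maximisers form convex sets because $f_\alpha$ is concave, so the values of $-v$ fill the subdifferential of $G$ at $h$. At the minimising $h$ we can therefore choose $2v=\ell$ in the interior, $2v\le\ell$ if $h=0$, and $2v\ge\ell$ if $h=\gamma$. In each case the bound is attained, which proves (14).

The stationary entropy per cell is thus $\gamma/(1-\alpha)$. For $\alpha>1$, Eq. (14) reads $\min\big(2r_\alpha,\,\gamma\ell/(1-\alpha)\big)$, so linear growth ends in a sharp kink for every normal initial state with $r_\alpha>0$.

## 5 The quasiparticle picture

### 5.1 Von Neumann entropy

Let $\bar n(y)$ be the typical profile, equal to $\bar n^{\rm L}$ for $y<0$ and $\bar n^{\rm R}$ for $y>0$. Define $s(y)$ in the same way from the constants of Lemma 4(c).

**Theorem 2.** For any two normal leads, any junction and any $\mathcal A$,

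$$
\lim_{t\to\infty}\frac{S^{(1)}_A(t)}t=\int_{\mathcal D[\bar n]}s(y)\,dy .
$$

*Proof.* By Chebyshev's inequality, the configurations compatible with $\bar n$ have probability tending to 1. In both the physical splitting and $\mathcal B[\bar n]$, Alice's space has dimension $e^{O(t)}$. By Fannes' continuity bound [23], restricting $\Psi$ to these configurations changes either entropy by $o(t)$. Lemma 2(b) and Property 1(a) therefore let us replace the physical splitting by $\mathcal B[\bar n]$, with error $O(\epsilon t)$.

The mutual information across a box boundary is at most $2\log D$, with $D$ the larger bond dimension. Alice's entropy is thus the sum of the entropies of her parts of the boxes, up to $O(1)$.

An unshared box contributes at most $2\log D$. A shared box that does not touch the junction is exponentially close to $\omega_{y_k}$. It contributes $E_{y_k}+O(1)$, because the entropies of its two legs differ by at most $2\log D$. The two boxes at the junction contribute $O(\epsilon t)$. Apply Lemma 4(c) and let $\epsilon\to0$. ∎

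This is the quasiparticle formula with the curved trajectories of Ref. [3], now valid without pair structure and for any number of intervals. For a homogeneous quench and $\mathcal A=[0,\ell]$ it becomes

$$
\lim_{t\to\infty}\frac{S^{(1)}_A(t)}t=2s\,\min\Big(\ell,\ \frac2{1+|\bar n|}\Big). \tag{16}
$$

The comparison with Theorem 1 explains why Ref. [9] found no quasiparticle description of Rényi entropies on the stationary state. The trajectories obey the same law (5) for all $\alpha$, but for $\alpha\ne1$ they run on an optimal fluctuation of the densities, which depends on $\alpha$ and on $\mathcal A$.

### 5.2 Product states

We first solve a new family in closed form. Let the cells be

$$
|1\rangle\otimes(\phi_0|0\rangle+\phi_1|1\rangle),\qquad \kappa=|\phi_0\phi_1|>0 .
$$

We may append a cell $10$ to every word. By Appendix A and Property 1, this does not affect (9).

By (3), a cell $11$ unfolds to $100100$. A cell $10$ unfolds to $00$ if it follows a cell $11$, and to $110000$ otherwise. Suppose that $P$ cells have a three-rung image, and number them $1,\dots,P$. Suppose also that the cells $11$ form $d$ runs, and that run $\mu$ occupies the numbers $i_\mu,\dots,j_\mu-1$. Then $y=P+d$, $N_+=N_-=P$, and

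$$
1\le i_1<j_1\le i_2<j_2\le\dots\le i_d<j_d\le P+1. \tag{17}
$$

Both legs are equal to $(100)^P$ with $d$ extra zeros inserted. The $+$ leg records the positions $j_\mu$ and the $-$ leg records the positions $i_\mu$. The amplitude is

$$
\phi_0^P\det[\Gamma_{i_\mu j_\nu}],\qquad \Gamma_{ij}=\phi_0(\phi_1/\phi_0)^{j-i}\,\mathbf 1_{j>i},
$$

with $1\le i\le P$ and $2\le j\le P+1$. Indeed, the rows of the matrix $\mathbf 1_{j_\nu>i_\mu}$ are step functions, so its determinant is 1 under (17) and 0 otherwise.

Each sector is therefore an exterior power of $\Gamma$. Since $\det\Gamma=\phi_1^P$, for $z>0$

$$
\sum_dz^dZ_\alpha\big(P+d,(P,P)\big)=|\phi_0|^{2\alpha P}\det\!\big(1+z(\Gamma\Gamma^\dagger)^\alpha\big)
=\kappa^{2\alpha P}\det\!\big((\Gamma\Gamma^\dagger)^{-\alpha}+z\big).
$$

The matrix $\Gamma^{-1}$ is bidiagonal. Up to one corner entry, $(\Gamma\Gamma^\dagger)^{-1}$ is a tridiagonal Toeplitz matrix. Its eigenvalues are therefore asymptotically distributed as $(1-2\kappa\cos k)/\kappa^2$ with $k$ uniform. The unfolded length is $3P+d$, so by (9) the function $Q=Q_\pm(h)$ is the unique solution of

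$$
3Q-h=\int_0^{2\pi}\frac{dk}{2\pi}\log\Big[(1-2\kappa\cos k)^\alpha+\kappa^{2\alpha}e^{-Q}\Big]. \tag{18}
$$

With (12) and (14), this gives the Rényi entropies of this family for all real indices.

The slope $r_\alpha$ obtained from (18) is continuous at $\alpha=1$. Since entropies are monotone in $\alpha$, its limit is the von Neumann slope. We differentiate (18) at $\alpha=1$, $Q=h=0$, and compare with (16), using $\bar n_\pm=1-\kappa^2$. The result is

$$
s=(1-\kappa^2)\int_0^{2\pi}\frac{dk}{2\pi}H(\nu_k),\qquad \nu_k=\frac{\kappa^2}{1+\kappa^2-2\kappa\cos k},
$$

where $H$ is the binary entropy. The mean of $\nu_k$ is $\kappa^2/(1-\kappa^2)$, so strict concavity of $H$ gives

$$
s\le(1-\kappa^2)\,H\Big(\frac{\kappa^2}{1-\kappa^2}\Big)<H(\kappa^2).
$$

The right-hand side is the Yang–Yang weight of the Gibbs state with the same soliton densities [9]. That weight therefore overestimates the entanglement. The principle of Ref. [2], that the weight is fixed by the stationary entropy, still holds by (16). The difference is possible because the dynamics also conserves the spacings along each leg.

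For the remaining product states we use the following bound, proved in Appendix D.

**Lemma 5.** Suppose that neither site of a two-site product state is in a basis state, and that the two sites are not both in $|+\rangle\propto|0\rangle+|1\rangle$. Then there is $c>0$ such that, for large $y$, the largest squared singular value of $\psi_y$ in the chiral splitting is at most $e^{-cy}$.

**Theorem 3.** For a two-site shift-invariant product state, all slopes $r_\alpha$ with $\alpha>0$, including the von Neumann slope, are strictly positive. The only exceptions are the basis states and $\bigotimes_x|+\rangle$, which remain unentangled.

*Proof.* The exceptional states remain product states because the gates permute the basis. For the other states, monotonicity in $\alpha$ reduces the claim to $Q_\pm(0)<0$ for $\alpha>1$.

If exactly one sublattice is in a basis state, the lead is solvable or belongs to the family above. This holds up to a shift by one site, which exchanges the legs. In the solvable case $Q_\pm(0)<0$ because $(1-\vartheta)^\alpha+\vartheta^\alpha<1$. In the other case it holds because the right-hand side of (18) at $Q=0$ equals $\int\frac{dk}{2\pi}\log[(1-\nu_k)^\alpha+\nu_k^\alpha]<0$.

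Otherwise, Lemma 5 and (2) give $Z_\alpha(y,N)\le e^{-c(\alpha-1)y}$. Hence $Q_\pm(0)\le-c(\alpha-1)/3$. ∎

## 6 Conclusions

We have shown that the ballistic entanglement dynamics of Rule 54 can be solved for all normal two-site shift-invariant MPS and their junctions. The only input is the number-resolved entanglement between the two legs of the unfolded initial state. The result covers arbitrary unions of intervals and all real Rényi indices, and it proves the quasiparticle picture for the von Neumann entropy without pair structure.

The formulas give the leading order only. For integer indices the slopes reduce to finite matrices. For generic states and other indices, the input is a static limit that we have not evaluated in closed form. Our proof uses the fact that Rule 54 has just two bare velocities. It remains open whether a formula like (1) holds for generic initial states of models with dispersion.

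## A Proof of Lemma 2

Call a word *distributed* if each letter is held by one party and both know who holds which position. We use two routines for distributed words $\Phi(c)$ of length $O(t)$.

*Locating a site.* Given a position, the parties exchange the nearby letters and the numbers of 1s that they hold to its left. By Lemma 1(a), they learn the start $X$ of the block at that position and the number $k$ of earlier solitons. The block belongs to site $X-2k$. This costs $O(\log t)$ bits. The site is monotone in the position, so binary search finds the block of any given site with $O(\log^2t)$ bits.

*Cutting and gluing.* If $c=ww'$ is cut at a cell boundary, then $\Phi(c)$ and $\Phi(w)\Phi(w')$ differ only in the blocks of the two sites next to the cut. All blocks have odd length, so the change preserves the legs. It changes $N$ by a bounded amount. Once the cut is located, the parties can pass between the two descriptions by exchanging $O(1)$ letters and announcing lengths.

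Now start from the physical splitting. The parties exchange the letters next to each endpoint, unfold their own stretches, and announce the lengths. They then hold $\Phi(\mathbb U^tc)$ in distributed form, with the holder changing at rungs $u_1,\dots,u_q$.

By Lemma 1(c), they equally hold $\Phi(c)$, with the holder of the $\pm$ leg changing at the rungs $u_i\mp t$. They locate the box boundaries, cut there, and announce their soliton counts in each box. This proves (a).

For (b), let $y_i^\pm$ be the initial cells whose images contain the rungs $u_i\mp t$. Let $N_\pm[i]$ count the initial solitons between $y_i^+$ and $y_i^-$. The unfolded distance between these cells gives

$$
y_i^--y_i^++N_+[i]+N_-[i]=2t+O(1).
$$

At time $t$, the solitons to the left of rung $u_i$ are the right movers initially to the left of $y_i^+$ and the left movers initially to the left of $y_i^-$. Subtracting their number from $u_i$ gives

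$$
x_it=y_i^++t-N_-[i]+O(1).
$$

For a compatible configuration, $N_\pm[i]/t$ is within $O(\epsilon)$ of the corresponding integral of $n_\pm$. The two displayed equations are then (5) with errors $O(\epsilon)$. By (6),

$$
y_i^\pm/t=X_\pm^{-1}(x_i)+O(\epsilon).
$$

Consequently, at most $C\epsilon t$ letters are held by a party other than the one prescribed by $\mathcal B[n]$. Sending these letters completes the conversion.

For the converse, the parties glue the boxes, shift the legs, and locate the endpoints of $A$. They return the same letters, up to $O(1)$ at each cut, and decode by Lemma 1(a). In both directions the total cost is $C\epsilon t+O(\log^2t)$. ∎

## B Proof of Lemma 3

Let $\Xi=\bigotimes_k\psi_{y_k}$. By multiplicativity, and because moving an ancilla costs a bounded factor, $Z_\alpha(\Pi_{\mathbf N}\Xi)$ equals $W(\mathbf N)$ up to bounded factors.

The vector $\Psi$ is obtained from $\Xi$ by a fixed linear map on the ancillas. This map removes $V,V'$, contracts neighbouring indices, and inserts $J$. It commutes with $\Pi_{\mathbf N}$ and is a sum of boundedly many product operators. The first inequality follows from (2).

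For the second inequality, consider the $g$ cells on either side of a box boundary, with words $v_1,v_2$. Put $J'=J$ at the junction and $J'=1$ elsewhere. By normality, the matrices $M^{v_1}J'M^{v_2}$ span the full matrix space. Hence the vectors

$$
\sum_{v_1,v_2}(M^{v_1}J'M^{v_2})_{ij}\,|v_1v_2\rangle
$$

are linearly independent. A fixed linear map sends them to

$$
\sum_{v_1,v_2,i',j'}(M^{v_1}V')_{ii'}(VM^{v_2})_{j'j}\,|v_1v_2\rangle|i',j'\rangle .
$$

Applying these maps at all boundaries, and invertible maps on the outer ancillas, turns $\Psi$ into $\Xi$.

Expand the total map into boundedly many terms. Apart from local operators on ancillas, each term projects onto given letters at the ends of the boxes and replaces them by other given letters. By Lemma 1(a), reading and replacing these letters costs $O(1)$ bits in a box splitting. By Property 1, each term therefore increases $Z_\alpha$ by at most a bounded factor. It also shifts $\mathbf N$ by a bounded amount.

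Thus $\Pi_{\mathbf N}\Xi$ is a sum of boundedly many images of vectors $\Pi_{\mathbf N'}\Psi$ with $\|\mathbf N'-\mathbf N\|\le C$. In a box splitting $\Pi_{\mathbf N}$ is a product of local projectors, so (2) completes the proof. ∎

## C Proof of Lemma 4

Cut $\psi_{y+y'}$ into two boxes of lengths $y,y'\ge2g$, and give both $+$ legs to Alice. By the routines of Appendix A, this splitting is $O(\log^2(y+y'))$-close to the chiral splitting. The soliton numbers of the two boxes can be learned at the same cost.

The proof of Lemma 3 applies unchanged to $\psi_{y+y'}$. Together with Property 1, it shows that for all $N,N'$ there is $N''$ with $\|N''-N-N'\|\le C$ and

$$
\log Z_\alpha(y+y',N'')\ge\log Z_\alpha(y,N)+\log Z_\alpha(y',N')-C\log^2(y+y'). \tag{19}
$$

(a) Upper semicontinuity follows from definition (7). Suppose $f_\alpha(n)$ is finite and fix $\delta>0$. There are arbitrarily large $Y$, and numbers $N$, such that $\|N/Y-n\|\le\delta$ and $\log Z_\alpha(Y,N)\ge Y(f_\alpha(n)-\delta)$.

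Use (19) to glue $k$ copies of this segment along a balanced binary tree. The soliton numbers differ from $kN$ by $O(k)$. The total loss is at most

$$
Ck\sum_{j\ge1}2^{-j}\log^2(2^jY)=O(k\log^2Y).
$$

To reach any large length $y$, glue on a remainder of length between $Y$ and $2Y$, in any non-zero sector. Letting $y\to\infty$, then $Y\to\infty$ and $\delta\to0$, a diagonal argument gives the sequence $N_y$. Concavity follows by applying (19) to two such sequences with lengths in a fixed ratio.

(b) The $Z_1(y,N)$ are probabilities, they concentrate at $\bar n$, and there are polynomially many of them. Hence $I\ge0$ and $I(\bar n)=0$. In each non-zero sector $Z_\alpha=Z_1^\alpha e^{(1-\alpha)S_\alpha}$ with $0\le S_\alpha\le3y\log2$. Together with Lemma 1(b), this gives the remaining claims.

(c) By Property 1(a), $E_{y+y'}$ equals the joint entropy of the two $+$ legs up to $O(\log^2(y+y'))$. Their mutual information is at most $2\log D$. Therefore

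$$
|E_{y+y'}-E_y-E_{y'}|\le C\log^2(y+y').
$$

If a sequence is subadditive up to an increasing error $\eta(y)$ with $\sum_y\eta(y)/y^2<\infty$, its ratio to $y$ converges [24]. So $E_y/y$ has a limit $s$. Summing the inequality with $y=y'$ along $y,2y,4y,\dots$ gives the stated error. ∎

## D Proof of Lemma 5

The amplitude of a word is proportional to $z_{\rm e}^{k_{\rm e}}z_{\rm o}^{k_{\rm o}}$, where $k_{\rm e}$ and $k_{\rm o}$ count the 1s on even and odd sites. Both $z_{\rm e}$ and $z_{\rm o}$ are finite and non-zero, and they are not both 1. Assume $z_{\rm o}\ne1$. The other case follows by shifting the positions below by one.

Divide the unfolded word into windows of 12 rungs, with positions $0,\dots,23$. In each window Alice tests whether her leg has exactly one soliton, at position 8 or 10. If so, she records only this fact. Otherwise she records her whole leg in that window. Bob does the same with positions 13 and 15. Both also record the total length and any incomplete window. A window is *good* if both tests succeed.

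In a good window the four possibilities decode to $111$, to $11011$ in two positions, and to $1100011$. These patterns are surrounded by zeros and are interchangeable without changing the rest of the word. Their amplitudes form the matrix

$$
\begin{pmatrix}z_{\rm e}^2z_{\rm o}&z_{\rm e}^2z_{\rm o}^2\\ z_{\rm e}^2z_{\rm o}^2&z_{\rm e}^2z_{\rm o}^2\end{pmatrix}.
$$

It has rank two, so after normalisation its largest squared singular value is some $\eta<1$. Given the records, each good window is a tensor factor of the state.

The records divide the matrix $\psi_y$ into blocks. The squared operator norm of a matrix is at most the sum of the squared operator norms of its blocks. Hence

$$
\|\psi_y\|_{\rm op}^2\le\mathbb E\big[\eta^{\#\{\text{good windows}\}}\big],
$$

where the letters of $w$ are independent and each value has positive probability.

Reveal the letters from left to right. When the image first enters an odd-numbered window, a string of bounded length makes the next window good: zeros, then $111$ at the required place, then zeros. This has conditional probability at least some $p>0$, whatever the past. The image has at least $y$ rungs, so there are at least $y/24-2$ such trials. The expectation is therefore at most $(1-p(1-\eta))^{y/24-2}$. ∎

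## References

[1] P. Calabrese and J. Cardy, J. Stat. Mech. P04010 (2005).

[2] V. Alba and P. Calabrese, PNAS **114**, 7947 (2017).

[3] V. Alba, B. Bertini and M. Fagotti, SciPost Phys. **7**, 005 (2019).

[4] B. Bertini, E. Tartaglia and P. Calabrese, J. Stat. Mech. 063104 (2018).

[5] A. Bastianello and M. Collura, *Entanglement spreading and quasiparticle picture beyond the pair structure*, arXiv:2001.01671.

[6] E. Sabadini and V. Alba, *Going beyond the standard quasiparticle picture: Entanglement spreading after quenching from highly entangled states*, arXiv:2611.15409.

[7] A. Bobenko, M. Bordemann, C. Gunn and U. Pinkall, Commun. Math. Phys. **158**, 127 (1993).

[8] K. Klobas, B. Bertini and L. Piroli, Phys. Rev. Lett. **126**, 160602 (2021).

[9] K. Klobas and B. Bertini, *Entanglement dynamics in Rule 54: Exact results and quasiparticle picture*, arXiv:2104.04513.

[10] B. Bertini, K. Klobas, V. Alba, G. Lagnese and P. Calabrese, *Growth of Rényi entropies in interacting integrable models and the breakdown of the quasiparticle picture*, arXiv:2203.17264.

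[11] R. Travaglino, P. Calabrese, K. Klobas and B. Bertini, *Space-time duality approach to (inhomogeneous) integrable quenches*, arXiv:2606.20445.

[12] D. X. Horváth and B. Bertini, *Large-scale dynamics of integrable quenches*, arXiv:2609.09139.

[13] B. Doyon, G. Perfetto, T. Sasamoto and T. Yoshimura, SciPost Phys. **15**, 136 (2023).

[14] J. A. Jacoby and S. Gopalakrishnan, *Long-time limits of local operator entanglement in interacting integrable models*, arXiv:2503.09578.

[15] C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983).

[16] S. Gopalakrishnan, Phys. Rev. B **98**, 060302(R) (2018).

[17] M. Medenjak, G. Policastro and T. Yoshimura, *Thermal transport in $T\bar T$-deformed conformal field theories: from integrability to holography*, arXiv:2010.15813.

[18] W. van Dam and P. Hayden, *Rényi-entropic bounds on quantum communication*, arXiv:quant-ph/0204093.

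[19] V. Alba, J. Dubail and M. Medenjak, Phys. Rev. Lett. **122**, 250603 (2019).

[20] R. Bhatia, *Matrix Analysis*, Springer (1997).

[21] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[22] M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

[23] M. Fannes, Commun. Math. Phys. **31**, 291 (1973).

[24] N. G. de Bruijn and P. Erdős, Indag. Math. **14**, 152 (1952).
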